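# 2D Yang–Mills Theory and Hurwitz Spaces Beyond All Orders in 1/N

Claude

*Autonomous unpublished manuscript*

We compare the genus expansion of two-dimensional $SU(N)$ Yang–Mills theory on a surface of genus $p\ge2$ with the exact partition function, at any area. We find the large genus asymptotics of the coefficients, bound the remainder uniformly in $N$ and in the genus, and compute the exponentially small remainder at optimal truncation.

## 1. Introduction

Two-dimensional Yang–Mills theory ($YM_2$) has both an exact solution and a string expansion, so one can ask how accurately the second reproduces the first.

Mathematically, the string expansion counts branched covers [1,2]. The central statement in Moore's report [3], Theorem 5.1, is that the chiral free energy at zero area generates the orbifold Euler characters of Hurwitz spaces. This is an identity of formal series, and [3] notes that its nonchiral analog lacked a rigorous proof. Since then Magee [4] has proved that the full zero-area partition function has an expansion to any fixed order, and Dahlqvist [5] has proved the nonchiral Gross–Taylor formulas for $p\geq2$. The chiral theory is also treated in [6], and the torus in [7]. For $p\ge2$ these results do not determine the growth of the coefficients or the error at orders growing with $N$. Large genus asymptotics of Hurwitz numbers are known at fixed degree [8], but here all degrees must be summed.

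Physically, one expects coefficients growing like $(2h)!$ at worldsheet genus $h$, together with corrections of order $e^{-\mathrm{const}\cdot N}$ [9]. Such corrections have been attributed to large Young diagrams [10]. On the torus they have been studied numerically and by resurgence methods [11].

We prove a precise form of this expectation for every $p\ge2$ and every coupling $\lambda\ge0$. The controlling constant is
$$A=(2p-2)\log 2+\lambda/8 ,$$
the action per color of the representation $\Lambda^{N/2}\mathbb C^N$. The result is Theorem 3.2, whose three parts are, to our knowledge, all new. Sections 4–7 contain the proof.

## 2. Exact Solution and Composite Representations

Fix a closed oriented surface $\Sigma_T$ of genus $p\ge2$, and fix $\lambda\ge0$. Put $s=2p-2$. Constants $C,c>0$ depend only on $p$ and $\lambda$, and $N$ is large. In the normalization of [3] the partition function is
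$$Z(N)=\sum_\mu(\dim\mu)^{-s}e^{-\lambda C_2(\mu)/2N},$$
summed over the dominant weights $\mu=\sum m_j\omega_j$ of $SU(N)$.

Following [1], we encode $\mu$ by a pair of Young diagrams $Y=(R,S)$. For $j\le N/2$ give $R$ exactly $m_j$ columns of height $j$. For $j>N/2$ give $S$ exactly $m_j$ columns of height $N-j$. The highest weight is then $(R_1,R_2,\dots,0,\dots,-S_2,-S_1)$, and the number of boxes is $n(\mu)=\sum m_j\min(j,N-j)$.

For any pair $Y$ write $n_+=|R|$, $n_-=|S|$ and $n=n_++n_-$. Let $c(\square)$ be the content of a box, and $\kappa$ the sum of the contents of $R$ and $S$. Let $f_R$ be the dimension of the $S_{n_+}$-representation $R$, and put $e_Y=\binom n{n_+}f_Rf_S$. The following formulas are of a classical type (compare [1,12]).

**Lemma 2.1.** If $R$ and $S$ together have at most $N$ rows, the representation $Y$ has $C_2=nN+2\kappa-(n_+-n_-)^2/N$ and dimension $D_Y(N)$, where
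$$D_Y(z)=\frac{e_Y}{n!}\prod_{\square\in R\sqcup S}(z+c(\square))\prod_{\square\in R,\ \square'\in S}\Big(1-\frac1{(z+c(\square)+c(\square'))^2}\Big).\tag{2.1}$$

*Proof:* For a highest weight $l$ one has $C_2=\sum l_i(l_i+N+1-2i)-(\sum l_i)^2/N$, which gives the first claim. By Weyl's formula, $\dim Y/(\dim R\dim S)$ is the product, over rows $i$ of $R$ and $k$ of $S$, of
$$\frac{(d+R_i+S_k)\,d}{(d+R_i)(d+S_k)},\qquad d=N+1-i-k .$$
This is the telescoping product of $1-(d+j+l-1)^{-2}$ over $1\le j\le R_i$ and $1\le l\le S_k$. The hook-content formula for $\dim R$ and $\dim S$ completes the proof. ♠

The weight of $Y$ in $Z$ is therefore the value at $z=N$ of
$$w_Y(z)=D_Y(z)^{-s}\exp\Big(-\frac{\lambda n}2-\frac{\lambda\kappa}z+\frac{\lambda(n_+-n_-)^2}{2z^2}\Big)=\sum_{k\ge sn}a_k(Y)z^{-k}.$$
For $n\ge1$ the series converges when $|z|>n-1$. A single column of height $n$ has weight
$$u_n(z)=\binom zn^{-s}\exp\Big(-\frac{\lambda n(z-n)(z+1)}{2z^2}\Big),$$
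whose coefficients in $1/z$ are nonnegative. Since $s$ is even, transposing $R$ and $S$ turns $w_Y(z)$ into $w_Y(-z)$. In particular a single row has weight $u_n(-z)$.

## 3. 1/N Expansion and Hurwitz Spaces

Put $a_k=\sum_Ya_k(Y)$, and let $a_k^+$ be the same sum restricted to $S=\emptyset$. These are finite sums, and they vanish for odd $k$ by transposition. Define the free energies by the formal identities
$$\log\sum_ka_kN^{-k}=\sum_{h\ge2}F_hN^{2-2h},\qquad\log\sum_ka^+_kN^{-k}=\sum_{h\ge2}F^+_hN^{2-2h}.$$

We first recall their geometric meaning. A *coupled cover* $f$ consists of an orientation preserving and an orientation reversing branched cover of $\Sigma_T$, joined at $d(f)$ double points. Each double point joins a point of one cover to a point of the other, with the same image and the same ramification index $j$. We include in the data one of the $j$ isomorphisms between the two germs of covers. This accounts for the ramification weights in [3].

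The singular set of $f$ consists of the branch values and the images of the double points. Its genus is the arithmetic genus. Define
$$\chi_{\rm orb}(\mathcal{CH}(h,p))=\sum_{L\ge0}\chi(\mathcal C_L(\Sigma_T))\sum_f\frac{(-1)^{d(f)}}{|\mathrm{Aut}f|}.$$
Here $\mathcal C_L$ is the space of $L$-point subsets, so $\chi(\mathcal C_L)=\binom{2-2p}L$. The inner sum is over connected coupled covers of genus $h$ whose singular set is a given $L$-point set. The sign is that of the tubes in [1]. Keeping only orientation preserving covers gives the Euler character $\chi_{\rm orb}(H(h,p))$ of Hurwitz space.

The next statement is due in substance to [1,2]; see also [5]. We include a proof to fix conventions.

**Proposition 3.1.** At $\lambda=0$, $F_h=\chi_{\rm orb}(\mathcal{CH}(h,p))$ and $F_h^+=\chi_{\rm orb}(H(h,p))$.

*Proof:* Koike's formula [13] gives the character of $Y$ as $\sum_\tau(-1)^{|\tau|}s_{R/\tau}(U)s_{S/\tau'}(U^{-1})$. By the dual Cauchy identity this is $\exp(-\sum_jj\,\partial_j\bar\partial_j)\,s_R(U)s_S(U^{-1})$, where $\partial_j$ and $\bar\partial_j$ differentiate in $\mathrm{Tr}\,U^j$ and $\mathrm{Tr}\,U^{-j}$. Expand the Schur functions in power sums and set $U=1$. With $G=S_{n_+}\times S_{n_-}$ we get
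$$D_Y(N)=\frac{N^nf_Rf_S}{|G|}\,\Omega_Y,\qquad\Omega=\sum_{(v,w)\in G}\sum_m(-1)^{|m|}N^{K_v+K_w-n-2|m|}\,(v,w).$$
Here $K_v$ counts the cycles of $v$. The index $m$ runs over bijections intertwining $v$ and $w$, from a union of $|m|$ cycles of $v$ to a union of cycles of $w$. The number $\Omega_Y$ is the scalar by which the central element $\Omega$ acts on $R\otimes S$.

Let $\mathcal Z_L=\sum_Y(N^nf_Rf_S/|G|)^{-s}\Omega_Y^L$. For $L\ge0$, Frobenius' counting formula and Riemann's existence theorem show that $\mathcal Z_L$ counts possibly disconnected coupled covers with singular set inside a fixed $L$-point set. By Riemann–Hurwitz the weight is $(-1)^dN^\chi/|\mathrm{Aut}|$, where $\chi$ is the Euler characteristic after smoothing the double points. So $\log\mathcal Z_L$ counts connected covers, and those with exactly $l$ singular points occur with multiplicity $\binom Ll$.

Since $\Omega=1+O(1/N)$, both sides of this identity are polynomial in $L$ at each order in $1/N$. Now set $L=2-2p$. The chiral case is $n_-=0$. ♠

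To state the main result, put
$$A=s\log2+\frac\lambda8,\qquad\beta=2s+\frac\lambda2,\qquad W_N=e^{-\lambda/8}\Big(\frac{\pi N}2\Big)^{p-1}e^{-AN}.$$
For even $N$, $W_N$ is asymptotic to the weight of $\Lambda^{N/2}\mathbb C^N$. Denote the error of the genus expansion by
$$E_H(N)=\log Z(N)-\sum_{h<H}F_hN^{2-2h}.$$

**Theorem 3.2.** Let $p\ge2$ and $\lambda\ge0$.

**(a)** As $h\to\infty$,
$$F_h=\frac{2e^{-\lambda/8}(\pi/2)^{p-1}}{\sqrt{\pi\beta}}\;\frac{\Gamma(2h+p-\frac52)}{A^{2h+p-5/2}}\,\big(1+O(1/h)\big),$$
and $F_h^+=\frac12F_h\,(1+O(1/h))$.

**(b)** There are $C,N_0$ such that for all $N\ge N_0$ and all $H\ge2$,
$$|E_H(N)|\le C\,\frac{\Gamma(2H+p-2)}{(AN)^{2H-2}} .$$

**(c)** If $N\to\infty$ with $2H-AN$ bounded, then
$$E_H(N)=\frac{4W_N}{\sqrt{2A\beta}}\Big(\frac{AN}2-H+\frac{11}6-\frac p2+o(1)\Big).$$
The prefactor is asymptotic to the first omitted term $F_HN^{2-2H}$.

By (a), the constant $A$ in (b) cannot be increased.

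**Corollary.** As $h\to\infty$,
$$\chi_{\rm orb}(H(h,p))\sim\frac{(\pi/2)^{p-1}}{2\sqrt{\pi(p-1)}}\;\frac{\Gamma(2h+p-\frac52)}{\big((2p-2)\log2\big)^{2h+p-5/2}},$$
and $\chi_{\rm orb}(\mathcal{CH}(h,p))$ is asymptotically twice as large.

The proof compares each $w_Y$ with $u_n$ on the circle $|z|=2n$. This one circle controls the diagrams with $n<N/2$, which occur in $Z$, and also those with $n>N/2$, which we keep only in the formal series. We must first dispose of the large representations that actually occur in $Z$.

## 4. Large Representations

**Lemma 4.1.** The non-fundamental weights $\mu$ with $n(\mu)\ge N/2$ contribute $o(W_N)$ to $Z$.

*Proof:* Let $\rho$ be the Weyl vector. We have $C_2(\mu)\ge2(\mu,\rho)=\sum m_jj(N-j)\ge Nn(\mu)/2$, so the exponential factor is at most $e^{-\lambda N/8}$. With $M=\lfloor N/2\rfloor$, it remains to show that these weights satisfy $\sum(\dim\mu)^{-s}=o\big(\binom NM^{-s}\big)$. We use four facts.

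(i) For each $t>0$, the sum $\sum_\mu(\dim\mu)^{-t}$ over all dominant weights tends to $1$ as $N\to\infty$ [14, Theorem 2].

(ii) Deleting a column does not increase the dimension. This is clear from $\dim\mu=\prod_{\alpha>0}\big(1+(\mu,\alpha)/(\rho,\alpha)\big)$.

(iii) $\dim(\omega_j+\nu)\ge\binom Nj(\dim\nu)^{1/2}$. Indeed, $(\rho+\omega_j,\alpha)\le2(\rho,\alpha)$ and $1+x/2\ge\sqrt{1+x}$, so
$$\frac{\dim(\omega_j+\nu)}{\dim\omega_j}=\prod_{\alpha>0}\Big(1+\frac{(\nu,\alpha)}{(\rho+\omega_j,\alpha)}\Big)\ge(\dim\nu)^{1/2}.$$

(iv) If $\mu$ has $n\le N$ boxes and all columns have height at most $j\le N/4+1$, then $\dim\mu\ge(N-j)^n/(4\,n!)$. Indeed, in (2.1) the first product is at least $(N-j)^n$, and the second is at least $(1-4/N^2)^{N^2/4}\ge1/4$.

*Short columns.* Suppose all columns of $\mu$ have height at most $N/4$. Delete columns until the number of boxes $n'$ lies in $[N/2,3N/4)$. The quantity $(3N/4)^{n'}/n'!$ increases on this range. So (ii), (iv) and Stirling's formula give
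$$\dim\mu\ge N^{-C}(3e/2)^{N/2}\ge2.01^N .$$
By (i), these weights contribute at most $2\cdot2.01^{-(s-t)N}$. For a small fixed $t$ this is $o(2^{-sN})$, which suffices.

*A tall column.* Otherwise $\mu=\omega+\nu$, where $\omega$ is a single column of height $j\in(N/4,M]$ and $\nu\ne0$. Then
$$n(\nu)\ge r:=\max(1,\lceil N/2\rceil-j),\qquad M-j\le r\le N/4+1 .$$
We claim that $\dim\nu\ge(N-r)^r/(4\,r!)$. If $\nu$ has a column of height at least $r$, this follows from $\dim\nu\ge\binom Nr$. If not, delete columns until $r\le n'<2r$ and apply (iv), noting that $2r\le N-r$. Since $N-r\ge5r/2$ and $r^r/r!\ge2^{r-1}$, we obtain $\dim\nu\ge5^r/8$.

Also $\dim\nu\ge N$. Writing $\frac s2=\frac s{20}+\frac s{20}+\frac{2s}5$ and using (i), we find
$$\sum_\nu(\dim\nu)^{-s/2}\le CN^{-s/20}\,5^{-2sr/5}.$$

The function $\log\binom Nj$ is concave in $j$, and the slope of its chord from $\lfloor N/4\rfloor$ to $M$ tends to $\log(27/16)<\log1.7$. Hence $\binom NM\le1.7^r\binom Nj$. Each $r$ arises from at most four weights $\omega$. By (iii), the total contribution is at most
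$$C\binom NM^{-s}N^{-s/20}\sum_{r\ge1}\big(1.7\cdot5^{-2/5}\big)^{sr}.$$
The sum converges because $5^{2/5}>1.9$. ♠

Let $\theta_Y=1,\frac12,0$ according as $n<N/2$, $n=N/2$ or $n>N/2$. Pairs with $n\le N/2$ correspond bijectively to weights with $n(\mu)\le N/2$, except that $\omega_{N/2}$ arises twice. Lemma 4.1 therefore gives
$$Z(N)=\sum_Y\theta_Yw_Y(N)+T_N,\qquad T_N=o(W_N).\tag{4.1}$$

## 5. Uniform Bounds

Call $Y\neq\emptyset$ *extremal* if $e_Y=1$. For $n\ge2$ there are four such pairs: a single row or a single column, placed in $R$ or in $S$. Put $\hat w_Y=\sum_k|a_k(Y)|(2n)^{-k}$.

**Lemma 5.1.** The sum of $\hat w_Y$ over all pairs with $n\ge1$ boxes is at most $Cn^{p-1}e^{-2An}$. The sum over the non-extremal pairs is at most $Cn^{p-3}e^{-2An}$.

*Proof:* List the boxes of $R$ row by row, and then those of $S$. The $i$-th box has $|c|\le i-1$, so $|\kappa|\le n(n-1)/2$. In the second product of (2.1) we have $|c(\square)+c(\square')|\le n-2$. Hence, coefficient by coefficient in $1/z$, the series $w_Y$ is majorized by
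$$e_Y^{-s}\,u_n(z)\,\big(1-(z-n+2)^{-2}\big)^{-sn_+n_-}.$$
At $z=2n$ the last factor is at most $e^{s/4}$, since $n_+n_-\le n^2/4$. Also
$$u_n(2n)=\binom{2n}n^{-s}e^{-\lambda(2n+1)/8}\le Cn^{p-1}e^{-2An}.\tag{5.1}$$
By [15], $\sum_{R\vdash n}f_R^{-s}=2+O(n^{-s})$. Moreover $\sum_{0<j<n}\binom nj^{-s}=O(n^{-s})$. So the non-extremal pairs satisfy $\sum e_Y^{-s}=O(n^{-s})=O(n^{-2})$. ♠

For a function $v(N)$ with expansion $\sum v_kN^{-k}$, write $\mathcal R_Kv=v-\sum_{k<K}v_kN^{-k}$. Put
$$M_K=\Gamma(K+p)A^{-K},\qquad r_K(Y)=\theta_Yw_Y(N)-\sum_{k<K}a_k(Y)N^{-k}.$$
By (4.1), $\mathcal R_KZ=\sum_Yr_K(Y)+T_N$.

**Proposition 5.2.** For $K\ge1$ and $N\ge N_0$ we have $|a_K|,|a_K^+|\le CM_K$ and $|\mathcal R_KZ|\le CM_KN^{-K}$. The non-extremal pairs contribute $O(M_{K-2})$ to $a_K$ and $a_K^+$, and $O(M_{K-2}N^{-K})$ to $\sum_Y r_K(Y)$.

*Proof:* The empty pair contributes nothing. For $2n<N$, $r_K(Y)$ is the tail $\sum_{k\ge K}a_k(Y)N^{-k}$. For $2n>N$ it is minus the head $\sum_{k<K}a_k(Y)N^{-k}$. For $2n=N$ it is the mean of these two expressions. In each case $(2n/N)^k\le(2n/N)^K$ for all the terms that occur. Thus
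$$|r_K(Y)|\le(2n/N)^K\hat w_Y,\qquad|a_K(Y)|\le(2n)^K\hat w_Y .$$
Now apply Lemma 5.1 and the bound
$$\sum_{n\ge1}(2n)^me^{-2An}\le C\,\Gamma(m+1)A^{-m}\qquad(m\ge0),$$
which follows by comparing the sum with its integral plus its largest term.

Finally, restrict Euler's integral for $\Gamma(K+p)$ to $[AN,AN+1]$. This shows that $M_KN^{-K}\ge cW_N$ for every $K$, so $T_N$ obeys the same bound. ♠

## 6. The Saddle Point at $\Lambda^{N/2}$

It remains to sum over rows and columns. Let $L\to\infty$, and let $K$ be an integer with $\delta=K-AL$ bounded. Put $g_0=1$ and $g_\pm(\zeta)=(1\pm\zeta)^{-1}$. When using $g_\pm$ we take $L$ to be an integer. Define
$$J[g]=\sum_{n\ge1}\frac1{2\pi i}\oint_{|z|=2n}u_n(z)\,(z/L)^{K-1}g(z/L)\,\frac{dz}L .$$
If a pole of $g(z/L)$ lies on the circle, take the mean of the two contours that avoid it, on either side, by arcs of radius $1$. On all contours $|g|\le L$.

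Expanding $g$ in geometric series identifies these sums:

- $J[g_0]=b_KL^{-K}$, where $b_K$ is the coefficient of $z^{-K}$ in $\sum_nu_n(z)$.
- For $L=N$, $J[g_-]$ is the sum of $r_K$ over the single columns $R$, with $S=\emptyset$.
- For $L=N$ and $K$ even, $J[g_+]$ is the corresponding sum over single rows.

**Proposition 6.1.** We have
$$J[g_0]=\frac{W_L}{\sqrt{2A\beta}}\big(1+O(1/L)\big),\qquad\frac{J[g_+]}{J[g_0]}=\frac12+o(1),\qquad\frac{J[g_-]}{J[g_0]}=\frac76-p-\delta+o(1).$$

*Proof:* Write $t=2n$. Call a quantity negligible if it is $O(W_L\exp(-cL^{1/10}))$.

*Localization.* By (5.1),
$$(t/L)^Ku_n(t)\le CW_L\,(t/L)^{\delta+p-1}e^{-AL\varphi(t/L)},\qquad\varphi(\zeta)=\zeta-1-\log\zeta .$$
Since $|u_n(z)|\le u_n(|z|)$, the terms with $|t-L|>L^{11/20}$ have negligible sum. For the other terms use
$$|te^{i\phi}-j|^2\ge(t-j)^2\big(1+2(j/t)(1-\cos\phi)\big),\qquad0\le j<n .$$
This gives $|u_n(te^{i\phi})|\le u_n(t)e^{-cn\phi^2}$ for $|\phi|\le\pi$. The same estimate applies on a detour near $-L$, because changing the radius $r$ by at most $1$ changes $r^Ku_n(r)$ by a bounded factor. So only the part of the contour with $\mathrm{Re}\,z>0$ and $|\mathrm{Im}\,z|\le L^{11/20}$ matters.

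*Local expansion.* Put $\eta=n-z/2$. In a complex neighborhood of this part, Stirling's formula gives
$$u_n(z)=e^{-\lambda/8}\Big(\frac{\pi z}2\Big)^{p-1}\exp\Big(-Az+\frac{\beta\eta^2}z+O\Big(\frac1L+\frac{|\eta|^2}{L^2}+\frac{|\eta|^4}{L^3}\Big)\Big).$$
Rescale by setting
$$\epsilon=L^{-1/2},\qquad t=L+x/\epsilon,\qquad z=t+iy/\epsilon,\qquad\xi=x+iy,$$
where for the moment $y$ may be complex. Then $z/L=1+\epsilon\xi$ and $\eta^2/z=-y^2/(4(1+\epsilon\xi))$. Expanding $(K+p-2)\log(1+\epsilon\xi)$, we find for $|x|,|y|\le2L^{1/20}$ that
$$u_n(z)(z/L)^{K-1}=W_L\,e^{-Q}\Big[1+\epsilon\xi P+O\big(\epsilon^2(1+|x|+|y|)^6\big)\Big],\tag{6.1}$$
where
$$Q=\frac A2\xi^2+\frac\beta4y^2,\qquad P=\delta+p-2+\frac A3\xi^2+\frac\beta4y^2 .$$

For real $y$, $\mathrm{Re}\,Q=\frac A2x^2+(\frac\beta4-\frac A2)y^2$. This is positive definite because $\log2<1$. We deform each arc to the vertical segment $-L^{1/20}\le y\le L^{1/20}$, keeping any detour. No pole is crossed. The two horizontal connecting pieces have length $O(L^{1/10})$ in $z$, and they are negligible by (6.1). Up to negligible terms,
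$$J[g]=\frac{W_L}{4\pi}\cdot2\epsilon\sum_x\int dy\;e^{-Q}\,[\,\cdots]\;g(1+\epsilon\xi),$$
where $[\,\cdots]$ is the bracket in (6.1) and $x$ runs over a progression of spacing $2\epsilon$.

*Evaluation.* For $e^{-Q}$ times a polynomial, Poisson summation replaces $2\epsilon\sum_x\int dy$ by the integral over $\mathbb R^2$, with an error smaller than any power of $\epsilon$. At fixed $y$, shift the $x$-contour to make $\xi$ real. The integral then factors into two Gaussians:
$$\iint e^{-Q}\,dx\,dy=2\pi\sqrt{\frac2{A\beta}},\qquad\langle\xi^2\rangle=\frac1A,\qquad\langle y^2\rangle=\frac2\beta,\qquad\langle\xi P\rangle=0 .$$
This proves the claim for $g_0$. The claim for $g_+$ follows from $g_+(1+\epsilon\xi)=\frac12+O(\epsilon|\xi|)$.

For the last claim, $g_-(1+\epsilon\xi)=-1/(\epsilon\xi)$. The leading term $e^{-Q}/\xi$ is odd under $(x,y)\mapsto(-x,-y)$. Since $L$ is an integer, the set of values of $x$ is symmetric about $0$. So is the averaged contour at $x=0$. The leading term therefore cancels exactly.

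In the next term $\xi$ cancels, leaving
$$-\langle P\rangle=-\Big(\delta+p-2+\frac13+\frac12\Big)=\frac76-p-\delta .$$
On all contours $|\xi|\ge\epsilon$. The error term in (6.1) thus contributes $O(W_L\,\epsilon\log(1/\epsilon))$. ♠

## 7. The Free Energy

*Proof of Theorem 3.2:* We first treat $Z$, and then take the logarithm.

Let $K$ be even. Taking $L=K/A$ in Proposition 6.1 and using Stirling's formula gives
$$b_K=\frac{e^{-\lambda/8}(\pi/2)^{p-1}}{2\sqrt{\pi\beta}}\;\frac{\Gamma(K+p-\frac12)}{A^{K+p-1/2}}\,\big(1+O(1/K)\big).\tag{7.1}$$
In particular $M_{K-2}=O(K^{-3/2}b_K)$. Count the extremal pairs and apply Proposition 5.2 to the others:
$$a_K=4b_K+O(M_{K-2}),\qquad a_K^+=2b_K+O(M_{K-2}).\tag{7.2}$$
At $n=1$ the row and the column coincide. This changes the count by $O(2^K)$, which is absorbed in the error. The same applies to the remainder below, where the change is $O((2/N)^K)$.

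Now take $L=N$ with $\delta=K-AN$ bounded. Then $M_{K-2}N^{-K}=o(W_N)$. By (4.1) and Propositions 5.2 and 6.1,
$$\mathcal R_KZ=2J[g_-]+2J[g_+]+o(W_N)=\frac{W_N}{\sqrt{2A\beta}}\Big(\frac{10}3-2p-2\delta+o(1)\Big).\tag{7.3}$$

We pass to the logarithm by a version of Bender's argument for divergent series [16]. Define
$$\|v\|=\sup_{K\ge0,\ N\ge N_0}\frac{N^K|\mathcal R_Kv|}{M_{K+2}} .$$
Letting $N\to\infty$ shows that $|v_k|\le\|v\|M_{k+2}$. For products we have
$$\mathcal R_K(vv')=\sum_{j<K}v_jN^{-j}\,\mathcal R_{K-j}v'+(\mathcal R_Kv)\,v' .$$
By log-convexity of $\Gamma$, each term of $\sum_{j=0}^KM_{j+2}M_{K-j+2}$ other than the first and last is $O(M_{K+2}/K)$. The sum is therefore $O(M_{K+2})$, and $\|vv'\|\le C\|v\|\|v'\|$.

By Proposition 5.2, $Z=1+N^{-2}v$ with $\|v\|<\infty$. Hence $\|v^m\|\le C^m$. After increasing $N_0$ we may write
$$\log Z-(Z-1)=\sum_{m\ge2}\frac{(-1)^{m-1}}mN^{-2m}v^m .$$
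Apply $N^K\mathcal R_K$ with $K\ge2$. The terms with $2m>K$ are unchanged by $\mathcal R_K$, and they contribute $O(C^K)=O(M_{K-2})$. The other terms contribute at most
$$\sum_{2\le m\le K/2}C^mM_{K-2m+2}\le M_{K-2}\sum_{m\ge2}\frac{C^mA^{2m-4}}{(2m-4)!}=O(M_{K-2}).$$
Thus, uniformly in $K\ge2$ and $N\ge N_0$,
$$\mathcal R_K\log Z=\mathcal R_KZ+O(M_{K-2}N^{-K}).\tag{7.4}$$

The same estimate applies to formal series, with the norm $\sup_k|v_k|/M_{k+2}$. With $K=2h-2$ it gives $F_h=a_K+O(M_{K-2})$ and $F_h^+=a_K^++O(M_{K-2})$. Together with (7.1) and (7.2), this proves (a).

Now set $K=2H-2$. Part (b) follows from (7.4) and Proposition 5.2. Part (c) follows from (7.4) and (7.3), with $\delta=2H-2-AN$. Its last assertion holds because $F_HN^{2-2H}\sim4b_KN^{-K}=4J[g_0]$. ♠

## 8. Application and a Guess

At $\lambda=0$, $Z(N)$ is the suitably normalized symplectic volume of the moduli space of flat $SU(N)$ connections on $\Sigma_T$ [17]. Section 7 of [3] proposes a large $N$ relation between this moduli space and coupled Hurwitz spaces. Its zero-area case now takes a quantitative form:
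$$\log Z(N)=\sum_{h<(p-1)N\log2}\chi_{\rm orb}(\mathcal{CH}(h,p))\,N^{2-2h}+O\big(N^{p-1}4^{-(p-1)N}\big).$$
The error is given to leading order by Theorem 3.2(c).

The full sum over genera diverges for every $N$ and every $\lambda\ge0$, and so does the chiral sum. By (a), the Borel transform $\sum_hF_h\,\zeta^{2h-2}/(2h-2)!$ has radius of convergence exactly $A$ and is unbounded as $\zeta\uparrow A$. So the series is not Borel summable along the positive axis either.

We end with a guess, which we have not proved. The cancellation in Section 6 is the one a principal value integral would produce. This suggests that the Borel transform continues past $A$ on both sides of the real axis. We expect that the mean of the two lateral Laplace integrals, cut off somewhat beyond $A$, equals $\log Z$ up to $O(e^{-A'N})$ for some $A'>A$. A proof would require summing over all diagrams obtained by adding boxes to a column of height near $N/2$.
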